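\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Teich}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\Si}{\Sigma}

\begin{document}

\title[Twists along arcs]
{Twists along arcs and the Weil-Petersson Poisson structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondello computed the Weil-Petersson Poisson structure on the
Teichm\"uller space of a surface with geodesic boundary in terms of the
lengths of a maximal system of arcs. We give a short proof of his
formula by showing that the Hamiltonian vector field of the length of an
arc is the twist along that arc. Apart from Wolpert's formula, the tools
are the first variation of length and the equation $u''=u$ on a circle.
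The same argument gives the bracket of two arcs that cross.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a compact connected oriented surface with nonempty boundary
and $\chi(S)<0$. The Teichm\"uller space $\Teich(S)$ of hyperbolic
metrics on $S$ with geodesic boundary of arbitrary length carries the
Weil-Petersson Poisson structure. By a theorem of Wolpert \cite{Wol85},
in the Fenchel-Nielsen coordinates of any pants decomposition this
structure is
\begin{equation}\tag{$*$}\label{eq:wolpert}
\eta_S=-\sum_k \frac{\pa}{\pa\ell_k}\wedge\frac{\pa}{\pa\tau_k}.
\end{equation}

One can also cut a surface along arcs rather than along closed curves.
Penner \cite{Pen92} expressed the Weil-Petersson form of cusped surfaces
in this way, and Kontsevich \cite{Kon92} worked with a piecewise-linear
analogue. Mondello found the following formula, which holds for all
positive boundary lengths and has those two as its limits for short and
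for long boundary.

\begin{theorem*}[{\cite[Theorem 4.1]{Mon09}}]
Let $\{\alpha_i\}$ be a maximal system of disjoint arcs on $S$, realized
by geodesics perpendicular to the boundary, and let $a_i$ be the length
of $\alpha_i$. At every point of $\Teich(S)$,
\begin{equation}\label{eq:main}
\eta_S=\frac14\sum_{C}\ \sum_{i\neq j}\
\sum_{\substack{y_i\in\alpha_i\cap C\\ y_j\in\alpha_j\cap C}}
\frac{\sinh(p_C/2-d_C(y_i,y_j))}{\sinh(p_C/2)}\,
\frac{\pa}{\pa a_i}\wedge\frac{\pa}{\pa a_j}.
\end{equation}
Here $C$ ranges over the boundary components, $p_C$ is the length of
$C$, and $d_C(y_i,y_j)\in(0,p_C)$ is the distance from $y_i$ to $y_j$
measured along the orientation of $C$.
\end{theorem*}

The proof in \cite{Mon09} takes place on the double of $S$. Its main
step is to differentiate the distance between two closed geodesics under
a twist. The distance is written as a cross-ratio, and Wolpert's
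variational formula for cross-ratios \cite{Wol83} is applied to each
lift of the twisting curve. The terms are evaluated by the trigonometry
of quadrilaterals and pentagons, and the two resulting series are
summed. A second approach appears in \cite[Section 9]{Mon10}, where the
analogue of \eqref{eq:main} for conical points is proved on the
representation variety with the techniques of Goldman \cite{Gol86}. It
is noted there that this method could be adapted to geodesic boundary.

In this paper we twist the surface along the arc itself. The boundary
geodesic is broken at the ends of the arc, and it moves in order to
become smooth again. Its normal velocity solves $u''=u$ and has a unit
jump at each break. These conditions, with the continuity of $u'$, give
at once the quotient of hyperbolic sines in \eqref{eq:main}. No
cross-ratios, polygon trigonometry, series or cohomology are involved,
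and the double serves only to recall the definition of $\eta_S$.

The argument proves more than \eqref{eq:main}. A remark in the
introduction of \cite{Mon09} leaves open whether the formula comes from
a duality between twists and lengths, like Wolpert's duality for closed
curves. It does.

\begin{theorem*}
For every arc $\alpha$ and every smooth function $f$ on $\Teich(S)$,
\[
\eta_S(df,d\ell_\alpha)=\frac{\pa f}{\pa\tau_\alpha},
\]
where $\ell_\alpha$ is the length of $\alpha$ and $\pa/\pa\tau_\alpha$
is the infinitesimal right twist along $\alpha$.
\end{theorem*}

Several ingredients have been used before. The cosine formula for the
twist derivative of the length of a closed geodesic, and its
skew-symmetry, are due to Wolpert \cite{Wol81,Wol83} and Kerckhoff
\cite{Ker83}. Wolf \cite{Wolf12} describes the motion of a closed
geodesic by the Jacobi equation, and uses its Green's function, to
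compute the Weil-Petersson Hessian of length. Our kernel is a derivative
of that function. Cutting along an arc prolonged through the funnels is
the first step of Thurston's strip construction (see \cite{PT10}).
Related dualities were obtained by Wolpert \cite{Wol15} for shears along
geodesics between cusps, and by Rosmondi \cite{Ros17} for earthquakes
that spiral to the boundary. Rosmondi also recognizes a Hamiltonian by
testing it against simple closed curves. Finally, Roger and Yang
\cite{RY14} extended the cosine formula to arcs between decorated cusps,
taking Mondello's Poisson structure as their starting point.

\subsection*{Plan of the paper}
Section~\ref{sec:boundary} fixes the conventions and states the
classical facts that we use. In Section~\ref{sec:twist} we define the
twist along an arc and compute its effect on lengths.
Section~\ref{sec:poisson} deduces the two theorems above.

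\section{Hyperbolic surfaces with boundary}\label{sec:boundary}

\subsection{Curves and arcs}
Let $\Si\in\Teich(S)$. We orient $\pa\Si$ so that $\Si$ lies on its
left. The outward unit normal $\nu$ then points to the right.

A \emph{curve} is a simple closed geodesic, either interior or a
boundary component. An \emph{arc} is a simple geodesic segment that
meets $\pa\Si$ perpendicularly at its two endpoints, which we call its
\emph{feet}. We write $\pa\beta$ for the set of feet of $\beta$, so that
$\pa\beta=\emptyset$ if $\beta$ is a curve. An arc is determined by
either foot, so distinct arcs have no foot in common.

We use the following standard facts (see \cite{Bus92} and \cite{Ush99}).
Each essential isotopy class of simple loops, or of simple paths with
ends on the boundary, contains exactly one curve or arc $\beta$. Its
length $\ell_\beta$ is a smooth function on $\Teich(S)$. Distinct
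classes that can be made disjoint have disjoint geodesic
representatives. A hyperbolic pair of pants is determined by its three
boundary lengths. A maximal system of disjoint arcs cuts $\Si$ into
right-angled hexagons, and the lengths of these arcs are global
coordinates on $\Teich(S)$.

If two geodesics $\beta,\xi$ meet transversely at $z$, let
$\theta_z(\beta,\xi)\in(0,\pi)$ be the clockwise angle from the tangent
line of $\beta$ to that of $\xi$. For distinct points $y,x$ on one
boundary component $C$, set
\[
K(y,x)=\frac{\sinh(p_C/2-d_C(y,x))}{2\sinh(p_C/2)}.
\]
For points on different components, set $K(y,x)=0$.

\subsection{The Poisson bracket}
Wolpert's theorem \cite{Wol85} states that the suitably normalized
Weil-Petersson form of a closed surface equals
$\sum_k d\ell_k\wedge d\tau_k$ in the Fenchel-Nielsen coordinates of
every pants decomposition. The structure $\eta_S$ is obtained from the
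dual bivector on the Teichm\"uller space of the double $dS$, by pushing
it forward under the restriction map $\Teich(dS)\to\Teich(S)$
\cite[Section 1.6]{Mon09}. Any pants decomposition of $S$ extends to
one of $dS$. In the corresponding coordinates, the restriction map
forgets the twists along $\pa S$ and the lengths and twists inside the
other half. Thus \eqref{eq:wolpert} holds for every pants decomposition
of $S$.

The sign and scale of $\eta_S$ vary in the literature. As in
\cite{Mon09}, we fix them by \eqref{eq:wolpert}, with $\pa/\pa\tau_k$
the right twist at unit speed. We write
$U\wedge V=U\otimes V-V\otimes U$ and $\{f,g\}=\eta_S(df,dg)$.
Every interior curve $\gamma$ belongs to a pants decomposition, so
\eqref{eq:wolpert} gives
\begin{equation}\label{eq:closed}
\{f,\ell_\gamma\}=\frac{\pa f}{\pa\tau_\gamma},
\qquad\qquad \{f,p_C\}=0
\end{equation}
for all smooth $f$. We need nothing else about $\eta_S$.

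\section{Twist deformations and lengths of geodesics}\label{sec:twist}

\subsection{The twist along a curve or an arc}\label{subsec:def}
Let $\xi$ be an interior curve or an arc of $\Si$. Attach a funnel to
each boundary component of $\Si$ to get a complete surface $X$. If $\xi$
is an arc, prolong it through the funnels. The two added rays are
perpendicular to $\pa\Si$ and disjoint, so the result is a properly
embedded complete geodesic, which we still call $\xi$.

Cut $X$ along $\xi$ to obtain a surface $Y$ with two banks. Reglue the
banks so that, seen from either one, the opposite bank is displaced by
$t$ to the right. This gives a complete hyperbolic surface $X_t$, marked
by a homeomorphism $X\to X_t$ that is the identity outside a thin strip
around $\xi$.

The holonomy of a loop in $X_t$ is its holonomy in $X$ multiplied by
finitely many translations by $t$, one along each lift of $\xi$ that
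the lifted loop crosses. It is therefore smooth in $t$. For small $t$
the boundary holonomies stay hyperbolic, and the convex cores
$\Si_t\subset X_t$ form a smooth path in $\Teich(S)$. We denote its
velocity at $t=0$ by $\pa/\pa\tau_\xi$. When $\xi$ is a curve, this is
the usual Fenchel-Nielsen vector.

\subsection{The variation of length}

\begin{proposition}\label{prop:variation}
Let $\xi$ be an interior curve or an arc, and let $\beta\neq\xi$ be any
curve or arc. Then
\[
\frac{\pa\ell_\beta}{\pa\tau_\xi}
=\sum_{z\in\beta\cap\xi}\cos\theta_z(\beta,\xi)
+\sum_{y\in\pa\beta}\ \sum_{x\in\pa\xi}K(y,x).
\]
\end{proposition}

\begin{proof}
Orient $\beta$, with unit tangent $T$, and let $\beta_t$ be the
corresponding curve or arc of $\Si_t$. It lifts to the axis of a
holonomy or to the common perpendicular of two such axes, so it varies
smoothly with $t$. Since $\beta$ is transverse to $\xi$, we may view
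$\beta_t$ as a finite union of geodesic segments moving smoothly in the
\emph{fixed} surface $Y$. Parametrize each of them at constant speed by
the corresponding segment of $\beta$. The velocity $W$ of this motion at
$t=0$ is a Jacobi field on each segment. (A curve disjoint from $\xi$
does not move, and then $W=0$.)

At a crossing $z\in\beta\cap\xi$, let $e$ be the unit tangent to $\xi$
that points to the right of $\beta$. The far bank has been displaced by
$t$ in the direction $e$. So a point of the near bank is glued to the
point of the far bank that originally lay at distance $t$ from it in the
direction $-e$. The values of $W$ just before and just after $z$ thus
satisfy
\begin{equation}\label{eq:jump}
W(z^-)-W(z^+)=e.
\end{equation}

\emph{The motion of the boundary.}
We first apply this to a boundary component $C$ in place of $\beta$. Let
$u=\langle W,\nu\rangle$ be the outward velocity of $C_t$. We claim that
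\begin{equation}\label{eq:u}
u(y)=\sum_{x\in\pa\xi}K(y,x)\qquad\text{for }y\in C\setminus\pa\xi.
\end{equation}
Away from the feet of $\xi$, the Jacobi equation reads $u''=u$. At a
foot $x\in C$ we have $e=\nu$, so \eqref{eq:jump} gives
$u(x^-)-u(x^+)=1$. Moreover, $C_t$ is a smooth geodesic of $X_t$, so
near $x$ it meets the two banks at the same angle $\theta(t)$. The field
$e$ is parallel along each bank and orthogonal to $T$ at $x$. Hence,
computing on either bank,
\[
\frac{d}{dt}\Big|_{t=0}\cos\theta(t)
=\langle\nabla_TW,e\rangle(x^\pm)=u'(x^\pm),
\]
and $u'$ has no jump at $x$.

The function $K(\,\cdot\,,x)$ solves the same equation on
$C\setminus\{x\}$. Its values at $x^-$ and $x^+$ are $\frac12$ and
$-\frac12$, and its derivative is $\frac12\coth(p_C/2)$ at both. So the
difference $v$ of the two sides of \eqref{eq:u} extends to a
continuously differentiable function on the circle $C$, with $v''=v$
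away from the feet. Integration by parts gives $\int_C (v')^2+v^2=0$,
which proves \eqref{eq:u}.

\emph{The length of $\beta$.}
By the first variation formula, the derivative of the length of each
segment of $\beta_t$ is the value of $\langle W,T\rangle$ at its end
minus the value at its start. Add over the segments. By \eqref{eq:jump},
a crossing $z$ contributes $\langle e,T\rangle=\cos\theta_z(\beta,\xi)$.
A foot $y$ of $\beta$ on a component $C$ contributes
$\langle W(y),\nu\rangle$. This equals $u(y)$, because $y\notin\xi$ and
the foot of $\beta_t$ stays on $C_t$. Now \eqref{eq:u} gives the result.
\end{proof}

\section{Duality and the Poisson structure}\label{sec:poisson}

\subsection{The Hamiltonian vector field of an arc}

\begin{theorem}\label{thm:duality}
For every arc $\alpha$ and every smooth function $f$ on $\Teich(S)$, we
have $\{f,\ell_\alpha\}=\pa f/\pa\tau_\alpha$. In particular, for any
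two distinct arcs $\beta$ and $\alpha$,
\begin{equation}\label{eq:bracket}
\{\ell_\beta,\ell_\alpha\}
=\sum_{z\in\beta\cap\alpha}\cos\theta_z(\beta,\alpha)
+\sum_{y\in\pa\beta}\ \sum_{x\in\pa\alpha}K(y,x).
\end{equation}
\end{theorem}

\begin{proof}
At a given point of $\Teich(S)$, both $\{f,\ell_\alpha\}$ and
$\pa f/\pa\tau_\alpha$ are linear in $df$.

For $f=p_C$ both vanish, by \eqref{eq:closed} and
Proposition~\ref{prop:variation}, since $\alpha$ can meet $C$ only at
right angles. For $f=\ell_\gamma$ with $\gamma$ an interior curve, the
same two statements and the relation
$\theta_z(\gamma,\alpha)=\pi-\theta_z(\alpha,\gamma)$ give
\[
\{\ell_\gamma,\ell_\alpha\}
=-\frac{\pa\ell_\alpha}{\pa\tau_\gamma}
=-\sum_{z}\cos\theta_z(\alpha,\gamma)
=\sum_{z}\cos\theta_z(\gamma,\alpha)
=\frac{\pa\ell_\gamma}{\pa\tau_\alpha}.
\]

It remains to see that the differentials of the lengths of curves span
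the cotangent space. Let $\beta$ be an arc. The union of $\beta$ and the
one or two boundary components that it meets has a regular neighbourhood
which is a pair of pants. None of its boundary loops bounds a disc,
because $\beta$ is essential and $S$ is not an annulus. So $\beta$ lies
in one piece of a geodesic pants decomposition. In the corresponding
Fenchel-Nielsen coordinates, $\ell_\beta$ depends only on the boundary
lengths of that piece. Hence $d\ell_\beta$ is a linear combination of
differentials of lengths of curves. The $d\ell_\beta$ span the cotangent
space, since the lengths of a maximal system of arcs are coordinates.

Formula \eqref{eq:bracket} follows by taking $f=\ell_\beta$ and applying
Proposition~\ref{prop:variation}.
\end{proof}

\subsection{The case of a maximal system of arcs}

\begin{theorem}[Mondello]\label{thm:main}
Formula \eqref{eq:main} holds on $\Teich(S)$ for every maximal system of
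disjoint arcs $\{\alpha_i\}$.
\end{theorem}

\begin{proof}
The arcs do not cross, so the first sum in \eqref{eq:bracket} is empty.
Therefore
\[
\eta_S=\frac12\sum_{i\neq j}\{a_i,a_j\}\,
\frac{\pa}{\pa a_i}\wedge\frac{\pa}{\pa a_j}
=\frac12\sum_{i\neq j}\
\sum_{\substack{y_i\in\pa\alpha_i\\ y_j\in\pa\alpha_j}}K(y_i,y_j)\,
\frac{\pa}{\pa a_i}\wedge\frac{\pa}{\pa a_j},
\]
which is \eqref{eq:main} by the definition of $K$.
\end{proof}

\begin{remark}
The proof also gives the extension in \cite[Remark 4.2]{Mon09}, where
some but not all of the boundary components are cusps. On such a stratum
the Poisson structure is still given by \eqref{eq:wolpert}. One uses
only arcs with both feet on the geodesic boundary, and the lengths of a
maximal disjoint system of them are coordinates on the stratum. Funnels
are attached only along the geodesic boundary, and the pair of pants in
the proof of Theorem~\ref{thm:duality} may have cusps. Nothing else
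changes.
\end{remark}

\begin{remark}
The constant can be checked independently on a torus with one boundary
component of length $p$. Let $\alpha,\beta$ be disjoint arcs. The feet
of each are antipodal. If $d\in(0,p/2)$ is the distance from a foot of
$\beta$ to the next foot of $\alpha$, then \eqref{eq:bracket} gives
\[
\{\ell_\beta,\ell_\alpha\}
=\frac{\sinh(p/2-d)-\sinh d}{\sinh(p/2)}
=\frac{\sinh(p/4-d)}{\sinh(p/4)}.
\]
On the other hand, let $\gamma$ be the interior curve disjoint from
$\alpha$, and let $h$ be its distance from the boundary. The formulae
for right-angled pentagons give
\[
\cosh\frac{\ell_\gamma}{2}=\sinh\frac{\ell_\alpha}{2}\,\sinh\frac p4,
\qquad
\cosh\frac{\ell_\alpha}{2}=\sinh h\,\sinh\frac{\ell_\gamma}{2},
\]
so $\pa\ell_\alpha/\pa\ell_\gamma=1/(\sinh h\,\sinh(p/4))$. The arc
$\beta$ crosses $\gamma$ once, and a quadrilateral with three right
angles gives $\cos\theta(\beta,\gamma)=\sinh h\,\sinh(p/4-d)$. By
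\eqref{eq:closed} and the cosine formula, the bracket is the product of
these two quantities, in agreement with the value above.
\end{remark}

\end{document}
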